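# Tight Parameterized Inapproximability of Independent Set without Stars and Short Holes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All forbidden subgraphs are induced. Let $\mathcal T_s$ be the family of trees having two vertices of degree at least 3 at distance at most $s$. Let $\mathcal B_s$ be the class of $(K_{1,4},C_4,\dots,C_s,\mathcal T_s)$-free graphs.

The problem $\mathrm{Gap}(\beta)$ is to distinguish $\alpha(G)\ge k$ from $\alpha(G)<k/\beta$. We call it *hard* on a class if it has no $f(k)n^{O(1)}$-time algorithm there for any computable $f$. Hardness excludes FPT $\beta$-approximation.

### Previous results

Bonnet et al. [1] proved that exact Independent Set is W[1]-hard on $\mathcal B_s$. The main theorem of Dvořák, Feldmann, Rai and Rzążewski [2] shows that $\mathrm{Gap}(\beta)$ is hard, for an unspecified $\beta>1$, on two larger classes:

- the $(K_{1,4},C_5,\dots,C_s)$-free graphs;
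- the $(K_{1,5},C_4,\dots,C_s,\mathcal T_s)$-free graphs.

They ask whether $K_{1,4}$ and $C_4,\dots,C_s$ can be excluded simultaneously. They amplify the gap to every constant only after allowing $C_4$ and all stars. They also note that known techniques do not seem to give a parameterized analogue of the degree-dependent hardness of 2-CSP.

Their FPT lower bound is stated under Gap-ETH. ETH, and with it Gap-ETH, has recently been refuted (see [3]). However, their reduction needs only the Parameterized Inapproximability Hypothesis (PIH) [4]. To my knowledge PIH remains open. It follows from the Strongish Planted Clique Hypothesis [5].

On $K_{1,d}$-free graphs, the optimal *polynomial-time* ratio is now known to be $(1/4+o(1))d$. The hardness is due to Lee and Manurangsi [6] and Minzer and Zheng [7], and the algorithms to Hajiaghayi and Mittal [8] and Hu et al. [9]. These hardness proofs take a union bound over labelings from a constant alphabet, which is unavailable in the parameterized setting. The parameterized bounds in [2] and [6, Theorem 20] that grow with $d$ treat $d$ as a parameter, so they give nothing for fixed $d$.

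### New results

**Theorem 1.** Assume PIH. There are absolute constants $c>0$ and $d_0$ such that the following hold for every fixed $s\ge4$.

- **(a)** On $\mathcal B_s$, $\mathrm{Gap}(1+c/s)$ is hard.
- **(b)** For every fixed $d\ge d_0$, $\mathrm{Gap}(cd/\log d)$ is hard on $(K_{1,d},C_4,\dots,C_s)$-free graphs.
- **(c)** For every fixed $d\ge5$ and $1\le\beta<\lfloor d^2/4\rfloor/d$, $\mathrm{Gap}(\beta)$ is hard on $(K_{1,d},C_5,\dots,C_s)$-free graphs.

Part (a) covers the whole class of [1] and answers the question of [2]. Part (c) matches the algorithms of [8, 9], including the leading constant $1/4$. The next theorem shows that (a) and (b) are optimal up to the constant $c$.

**Theorem 2.** For fixed $s$ and $d$, there is a polynomial-time $(1+20/s)$-approximation on $\mathcal B_s$, and a polynomial-time $O(d/\log d)$-approximation on $(K_{1,d},C_4)$-free graphs.

I do not derive PIH from FPT $\ne$ W[1]. Instead, I show that the hypothesis in (a) and (b) cannot be weakened.

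**Theorem 3.** If PIH fails, then $\mathrm{Gap}(\beta)$ is FPT on $C_4$-free graphs for every $\beta>1$. Hence each of the conclusions (a) and (b) is equivalent to PIH.

When $C_4$ and trees (including stars) are allowed, the minimal assumption suffices.

**Theorem 4.** Assume FPT $\ne$ W[1]. For every $s\ge5$ and every computable $\beta(k)=k^{o(1)}$, $\mathrm{Gap}(\beta(k))$ is hard on $(K_{2,3},C_5,\dots,C_s)$-free graphs.

The main new tool is Theorem 7, a degree reduction for 2-CSP that has optimal soundness for every degree and works for every alphabet size.

## 2. Preliminaries

A 2-CSP $\Gamma$ consists of a simple graph $(V,E)$ without isolated vertices, an alphabet $\Sigma\subset\mathbb Z$, and a relation $R_{uv}\subseteq\Sigma^2$ for each edge. The relation $R_{vu}$ is the transpose of $R_{uv}$. The value $\operatorname{val}(\Gamma)$ is the largest fraction of edges satisfied by one assignment. The parameter is $m=|E|$.

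**PIH** asserts that, for some $\gamma>0$, no FPT algorithm distinguishes value $1$ from value less than $1-\gamma$.

**Fact 5.** Under PIH, for every $\eta>0$, no FPT algorithm distinguishes value $1$ from value at most $\eta$ on bipartite instances.

This is standard. The constraint–variable game of a no-instance is a projection game of value at most $1-\gamma/2$. By Rao's theorem [10], its $r$-fold parallel repetition has value $2^{-\Omega(\gamma^2r)}$, regardless of the alphabet.

**Lemma 6.** Let $V(G)$ be partitioned into cliques indexed by the nodes of a graph $J$ of girth greater than $s$. Suppose edges between different cliques occur only along edges of $J$. Then every connected induced subgraph $H$ with at most $s$ vertices and no clique cutset lies within two of these cliques.

*Proof.* The nodes whose cliques meet $H$ induce a connected subgraph of $J$ on at most $s$ nodes, hence a tree. If this tree had an inner node, its clique would give a clique cutset of $H$. ∎

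## 3. Optimal degree reduction and Theorem 1(c)

**Theorem 7.** Fix integers $D_1,D_2\ge2$ and $s$, and let $\varepsilon>0$. There are $\eta>0$ and a deterministic FPT reduction from bipartite 2-CSPs $\Gamma$ to 2-CSPs $\Gamma'$ such that:

- the graph of $\Gamma'$ is bipartite, $(D_1,D_2)$-biregular, and has girth greater than $s$;
- if $\operatorname{val}(\Gamma)=1$, then $\operatorname{val}(\Gamma')=1$;
- if $\operatorname{val}(\Gamma)\le\eta$, then $\operatorname{val}(\Gamma')\le 1/D_1+1/D_2+\varepsilon$.

The new graph is a union of random matchings, each testing $\Gamma$ on its own coordinate. We expose the matchings in order. In a no-instance, few satisfied edges can join components that are already large. The remaining satisfied edges number little more than those of a spanning forest.

### Construction

Choose an integer $r\ge\max(s,4/\varepsilon)$ and put $\delta=1/r$. Fix a $(D_1,D_2)$-biregular bipartite graph $Q$ of girth greater than $2r$; such graphs exist [11]. Let $Q$ have $p$ vertices and edges $a_1b_1,\dots,a_tb_t$. Then
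$$p/t=1/D_1+1/D_2\le1.$$

A *dart* is an oriented edge of $\Gamma$. Let $\vec E$ be the set of darts. For a large integer $M$, put
$$\Omega=\vec E^{\,t}\times[M],\qquad W=|\Omega|,\qquad N=pW.$$
The *type* of $\omega\in\Omega$ is the tuple in $V^t$ formed by the tails of its darts. Each type has at least $M$ elements. Let $\omega^j$ be obtained from $\omega$ by reversing its $j$th dart.

For each $j\in[t]$, choose independent uniformly random type-preserving permutations $\pi_j,\rho_j$ of $\Omega$. The graph $X$ of $\Gamma'$ has vertex set $V(Q)\times\Omega$. Its edge set is the union of the matchings
$$E_j=\Big\{\big\{(a_j,\pi_j(\omega)),\,(b_j,\rho_j(\omega^j))\big\}:\omega\in\Omega\Big\}.$$
Thus $X$ is a lift of $Q$. It is biregular and has girth greater than $2r$.

The alphabet is $\Sigma^t$. Consider the edge of $E_j$ indexed by $\omega$, and let $(u,v)$ be the $j$th dart of $\omega$. The labels $x$ at its $a_j$-end and $y$ at its $b_j$-end must satisfy
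$$(x_j,y_j)\in R_{uv},\qquad x_i=y_i\quad\text{for all }i\ne j.$$
If $\sigma$ satisfies $\Gamma$, label every vertex of type $(v_1,\dots,v_t)$ by $(\sigma(v_1),\dots,\sigma(v_t))$. This satisfies $\Gamma'$.

### Two properties of the lift

Call a vertex set *small* if it has at most $\sqrt N$ vertices, and *large* otherwise.

**(P1)** *Every small set $S$ spans at most $(1+\delta)|S|$ edges.*

Condition on all the $\pi_j$. Requiring a given pair to be an edge then prescribes one value of some $\rho_j$. Hence any $h\le M/2$ given pairs are all edges with probability at most $(2/M)^h$.

Let $1\le z\le\sqrt N$ and $h=\lfloor(1+\delta)z\rfloor+1$. For large $M$, the probability that some $z$-set spans $h$ edges is at most
$$\binom Nz\binom{z^2}{h}\Big(\frac2M\Big)^h
\le\Big(\frac{eN}z\Big)^z\Big(\frac{2ez}M\Big)^h
\le\left[2e^2\,\frac NM\Big(\frac{2e\sqrt N}{M}\Big)^{\delta}\right]^z.$$
The ratio $N/M=p(2m)^t$ does not depend on $M$. Taking $M$ to be a sufficiently large polynomial in $m$ makes the bracket at most $1/10$. Then (P1) fails with probability at most $1/9$.

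A *$j$-pattern* is a set $P\subseteq\Omega^2$ obtained as follows. Choose $F\subseteq E_1\cup\dots\cup E_{j-1}$. Select some ordered pairs of large components of $(V(X),F)$, allowing a component to be paired with itself. Put $(\varphi,\psi)$ in $P$ if the components of $(a_j,\varphi)$ and $(b_j,\psi)$ form a selected pair.

There are fewer than $\sqrt N$ large components. So, given the first $j-1$ matchings, there are at most $2^{tW}2^N\le4^{tW}$ patterns. This bound does not involve $\Sigma$.

To define the *weight* of $P$, choose $\omega\in\Omega$ uniformly. Then choose $\varphi$ and $\psi$ independently and uniformly from the types of $\omega$ and $\omega^j$, respectively. The weight is $\Pr[(\varphi,\psi)\in P]$.

**(P2)** *For every $j$ and every $j$-pattern $P$ of weight at most $\eta$, at most $\delta W$ elements $\omega$ satisfy $(\pi_j(\omega),\rho_j(\omega^j))\in P$.*

Fix the earlier matchings and $P$. First replace $\pi_j,\rho_j$ by independent uniform type-preserving *functions*. The $W$ events in (P2) become independent, and their probabilities sum to at most $\eta W$. For $\eta<\delta$, the Chernoff bound shows that more than $\delta W$ of them occur with probability at most $(e\eta/\delta)^{\delta W}$.

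Since $z!/z^z\ge e^{-z}$, both functions are permutations with probability at least $e^{-2W}$. Conditioned on this, they have the original distribution. Therefore (P2) fails with probability at most
$$t\left[4^te^2(e\eta/\delta)^\delta\right]^W.$$
This is at most $1/10$ for a suitable $\eta>0$ depending only on $t$ and $\delta$.

Some choice of permutations therefore satisfies both properties. The properties depend only on the graph of $\Gamma$, so exhaustive search finds such a choice in time depending only on $m$.

### Soundness

Suppose $\operatorname{val}(\Gamma)\le\eta$, and fix an assignment of $\Gamma'$. Let $F_j\subseteq E_j$ be the set of satisfied edges. For $1\le j\le t+1$, let $F_{<j}$ be the spanning subgraph with edge set $\bigcup_{i<j}F_i$. Call an edge of $F_j$ *rich* if both its ends lie in large components of $F_{<j}$.

**Each $F_j$ has at most $\delta W$ rich edges.** Edges of $F_{<j}$ preserve the $j$th coordinate of both the type and the label. Each component $K$ of $F_{<j}$ therefore carries a variable $v_K$ and a letter $x_K$. Select the pairs $(K,K')$ of large components such that $(v_K,v_{K'})$ is a dart and $(x_K,x_{K'})\in R_{v_Kv_{K'}}$. The resulting pattern contains the pair corresponding to each rich edge of $F_j$. By (P2), it suffices to show that its weight is at most $\eta$.

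In the experiment defining the weight, condition on all darts of $\omega$ except the $j$th. That dart $(u,v)$ is uniform. The distribution of $\varphi$ now depends only on $u$, and that of $\psi$ only on $v$. Sample $\varphi_u$ and $\psi_v$ in advance for all $u,v\in V$. Let $A(u)$ and $B(v)$ be the $j$th letters of the labels of $(a_j,\varphi_u)$ and $(b_j,\psi_v)$.

Membership in the pattern implies $(A(u),B(v))\in R_{uv}$. Among darts from the left side of $\Gamma$ to the right, this has probability at most $\eta$, because $A$ on the left and $B$ on the right form one assignment of $\Gamma$. The opposite direction is symmetric. So the weight is at most $\eta$.

**At most $(1+3\delta)N$ satisfied edges are not rich.** The small components of $F_{<1},\dots,F_{<t+1}$ form a laminar family containing all singletons. Its maximal members, called *pieces*, partition $V(X)$. For a piece $K$, let $j(K)$ be the largest $j$ such that $K$ is a component of $F_{<j}$.

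A non-rich edge of $F_j$ has an end in a small component of $F_{<j}$. Charge the edge to the piece $K$ containing that end. Maximality of $K$ gives $j\le j(K)$. If $j<j(K)$, the edge lies inside $K$. So every edge charged to $K$ either lies inside $K$ or belongs to $E_{j(K)}$ and meets $K$.

There are at most $(1+2\delta)|K|-1$ edges inside $K$. This follows from the girth when $|K|\le r$, and from (P1) when $|K|>r$.

Now let $j=j(K)\le t$, and let $\tau$ count the vertices of $K$ lying over $a_j$ or $b_j$. At most $\tau$ edges of $E_j$ meet $K$. A path in $F_{<j}$ between two of these vertices projects to a non-backtracking walk in $Q-a_jb_j$ with both ends in $\{a_j,b_j\}$. By the girth of $Q$, its length is at least $2r$. If $\tau\ge2$, the balls of radius $r-1$ around these vertices in $F_{<j}$ are therefore disjoint, and each has at least $r$ vertices. In all cases $\tau\le1+\delta|K|$.

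Thus $K$ is charged at most $(1+3\delta)|K|$ edges, as claimed. Adding the two bounds gives
$$\operatorname{val}(\Gamma')\le\frac{(1+3\delta)pW+\delta tW}{tW}\le\frac pt+4\delta .$$
This proves Theorem 7. ∎

*Remark.* The soundness is optimal. On a satisfiable biregular instance, solve small components exactly and satisfy a spanning tree of every other component. This attains value $1/D_1+1/D_2-\varepsilon$ in polynomial time.

### Proof of Theorem 1(c)

Apply Fact 5 and Theorem 7 with $D_1=\lfloor d/2\rfloor$ and $D_2=\lceil d/2\rceil$. As in [2, 6], take the FGLSS graph $G$ of $\Gamma'$. It has a vertex for each constraint together with a satisfying pair of labels. Two vertices are adjacent when they give different labels to a common variable.

With $k=|E(X)|$, we have $\alpha(G)=k\operatorname{val}(\Gamma')$. Since $1/D_1+1/D_2=d/\lfloor d^2/4\rfloor$, a small enough $\varepsilon$ gives the required gap.

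Each constraint gives a clique, and each neighborhood is covered by $D_1+D_2-1=d-1$ such cliques. So $G$ is $K_{1,d}$-free.

Suppose $H$ is an induced cycle of length between $5$ and $s$. The constraints it uses form a connected subgraph of $X$ with at most $s$ edges, hence a tree. If this tree is not a star, it has an edge with further edges on both sides. That edge gives a clique cutset of $H$, which is impossible.

So the tree is a star, with center $u$, say. Two vertices of $H$ are then adjacent exactly when they label $u$ differently or belong to the same constraint. Thus $H$ is a join of disjoint unions of cliques. Such a graph has no induced four-vertex path, a contradiction. ∎

## 4. Excluding $C_4$: Theorem 1(a) and (b)

Following [1, 2], we encode inequalities by half-graphs. A *network* is a loopless directed multigraph in which every node $z$ has a finite domain $D_z$. Every arc $a=(z,z')$ has *keys* $f_a:D_z\to\mathbb Z$ and $g_a:D_{z'}\to\mathbb Z$, and demands $f_a(x_z)\le g_a(x_{z'})$. Degree and girth refer to the underlying undirected multigraph.

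The *conflict graph* has a clique $\{z\}\times D_z$ for each node, and an edge for each pair of values that violates an arc. Its independent sets are the partial assignments that satisfy all arcs between assigned nodes.

**Lemma 8.** If a network has girth greater than $s$ and maximum degree at most $d-2$, then its conflict graph is $(K_{1,d},C_4,\dots,C_s)$-free.

*Proof.* Each neighborhood is covered by $d-1$ cliques. By Lemma 6, an induced cycle of length between $4$ and $s$ lies in two cliques. It therefore consists of $x,y\in D_z$ and $x',y'\in D_{z'}$ for an arc $a=(z,z')$, with cross edges $xx'$ and $yy'$ only. This gives
$$f_a(x)>g_a(x')\ge f_a(y)>g_a(y')\ge f_a(x),$$
which is impossible. ∎

The next proof is a directed form of the classical replacement of variables by expanders.

**Proposition 9.** Let $d$ exceed a suitable absolute constant, and let $s\ge4$. Put $\Delta=(d-2)/16$ and $\theta=4\ln\Delta/\Delta$. An FPT reduction maps $\Gamma$ to a network with $k=O_{d,s}(m)$ nodes, maximum degree at most $d-2$, and girth greater than $s$. Its conflict graph $G$ satisfies:

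- if $\operatorname{val}(\Gamma)=1$, then $\alpha(G)=k$;
- if $\operatorname{val}(\Gamma)\le\theta$, then $\alpha(G)\le12\theta k$.

*Proof.* Let $M$ be large in terms of $d$ and $s$. Start with the nodes $E\times[M]$, where $(uv,i)$ has domain $R_{uv}$. For $v\in V$, define the *cloud* $Z_v=\{(e,i):v\in e\}$, and put $h_v=\lceil\theta|Z_v|\rceil$.

For each $v$ and each ordered pair of distinct nodes of $Z_v$, independently add a *$v$-arc* with probability $\Delta/|Z_v|$. Both its keys return the label given to $v$.

Call $Z_v$ *good* if, for all disjoint $h_v$-subsets $A,B\subseteq Z_v$, some $v$-arc goes from $A$ to $B$. The probability that $Z_v$ is not good is at most
$$(e/\theta)^{2h_v}e^{-\Delta\theta h_v}\le\Delta^{-2\theta M}.$$

Delete every node that lies in a cloud that is not good, has degree greater than $16\Delta=d-2$, or lies on a cycle of length at most $s$. Cycles of length two count here.

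Each node has expected degree at most $4\Delta$, so the degree condition deletes it with probability at most $1/4$. The expected number of arcs between two given nodes is at most $4\Delta/M$. Hence the expected number of $\ell$-cycles through a node is at most $(4\Delta)^\ell/M$. For large $M$, each node therefore survives with probability at least $1/2$. Exhaustive search finds an outcome with $k\ge mM/2$ surviving nodes.

A satisfying assignment of $\Gamma$ satisfies every arc with equality, so $\alpha(G)=k$ in that case.

Now let $I$ be any independent set. Sort the assigned nodes of $Z_v$ by the label they give to $v$. If there are more than $2h_v$, then the cloud is good, so some $v$-arc goes from the last $h_v$ to the first $h_v$. Its inequality forces all nodes between these two groups to give $v$ the same label.

Thus, in every cloud, all but at most $2h_v$ assigned nodes agree on a label $\sigma(v)$. For $M\ge4/\theta$, the total number of exceptional nodes is at most
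$$\sum_v2h_v\le4\theta mM+4m\le5\theta mM.$$
Every other assigned node belongs to a constraint satisfied by $\sigma$. If $\operatorname{val}(\Gamma)\le\theta$, it follows that $|I|\le6\theta mM\le12\theta k$. ∎

Fact 5, Lemma 8 and Proposition 9 prove Theorem 1(b), since $1/\theta=\Theta(d/\log d)$.

### Proof of Theorem 1(a)

Fix an absolute constant $d_1$ for which $12\theta\le1/2$. Take the $k$-node network of Proposition 9 with $d=d_1$. Put $L=s+1$ and modify the network as follows.

- Replace each node $z$ by a directed cycle of $d_1L$ nodes with domain $D_z$. All keys on this cycle equal one fixed injection $D_z\to\mathbb Z$. Every $L$th node is a *port*.
- Replace each arc $a=(z,z')$ by a directed path of length $L$ from an unused port of $z$ to an unused port of $z'$. Its inner nodes have domain $D_z$. All keys on the path are $f_a$, except that the key at its final node is $g_a$.

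The new network has girth greater than $s$ and maximum degree at most 3. Its nodes of degree 3 are at pairwise distance greater than $s$. Every node has an incoming arc and an outgoing arc that use the same key at that node. Let $G'$ be the conflict graph.

**The graph $G'$ lies in $\mathcal B_s$.** Lemma 8 excludes $C_4,\dots,C_s$.

We claim that a vertex $(z,x)$ has at most $\deg z$ pairwise nonadjacent neighbors. Otherwise, such neighbors occupy the clique of $z$ and every neighboring clique. Let $(z,y)$ be the one in the clique of $z$. Take an incoming and an outgoing arc with common key $\kappa$ at $z$. Let $p$ and $q$ be the respective key values of the chosen neighbors at their other ends. Adjacency to $(z,x)$ gives $p>\kappa(x)>q$. Nonadjacency to $(z,y)$ gives $p\le\kappa(y)\le q$, a contradiction.

So $G'$ is $K_{1,4}$-free, and every branching vertex of an induced tree lies over a node of degree 3. Two branching vertices at distance at most $s$ must then lie in the same clique, so they are adjacent. The tree contains four further neighbors of this pair. These are pairwise nonadjacent and lie outside that clique. Only three cliques are available for them, which is impossible.

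**The gap.** Let the *territory* of an old node consist of its cycle and the inner nodes of its outgoing paths. The territories partition the $k'\le2d_1Lk$ new nodes. A feasible full assignment of the old network extends to the new one, so $\alpha(G')=k'$ in the yes-case.

Given an independent set, consider the fully assigned territories. Each has a constant value on its cycle. By the path inequalities, these values form a feasible partial assignment of the old network. In the no-case, at most $k/2$ territories are therefore fully assigned. Hence
$$\alpha(G')\le k'-\frac k2\le\Big(1-\frac1{4d_1(s+1)}\Big)k'.$$
This proves (a) for any $c\le1/(8d_1)$. ∎

## 5. Matching algorithms: Theorem 2

### The class $\mathcal B_s$

Every maximal independent set is a 3-approximation, so assume $s\ge8$. By local search, find an independent set $A$ that cannot be enlarged by changing at most $s$ vertices. Let $O$ be a maximum independent set. Then $|O|\le3|A|$.

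The graph $H=G[A\triangle O]$ is bipartite, has maximum degree at most 3, and has girth greater than $s$. Suppose two of its degree-3 vertices were at distance at most $s-5$. A shortest path between them, together with their neighbors, would have at most $s$ vertices. It would therefore induce a member of $\mathcal T_s$. So the balls of radius $\lfloor(s-5)/2\rfloor$ around degree-3 vertices are disjoint.

A component $K$ of $H$ with $|K|\le s$ satisfies $|O\cap K|\le|A\cap K|$, by local optimality. In a larger component, each ball has at least $s/4$ vertices. The number $b$ of degree-3 vertices in it is thus at most $4|K|/s$. From
$$|K|-1\le|E(K)|\le2|A\cap K|+b$$
we get $|O\cap K|-|A\cap K|\le1+b\le5|K|/s$. Summing over the components gives
$$|O|-|A|\le5(|O|+|A|)/s\le20|A|/s.\qquad∎$$

### $(K_{1,d},C_4)$-free graphs

We use the neighborhood linear program, which also appears in [8]. Maximize $X=\sum_vx_v$, subject to the existence, for each $v$, of a distribution $\mu_v$ on independent subsets of $N[v]$ with marginals $x$. This program has size $n^{O(d)}$, and its optimum satisfies $X\ge\alpha(G)$. Since $\sum_{u\in N(v)}x_u\le d$, we have
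$$\sum_{uv\in E(G)}x_ux_v\le dX/2.$$

Draw $A,B$ independently from $\mu_v$. Adjacent pairs in $A\times B$ are the edges of the induced bipartite graph between $A\setminus B$ and $B\setminus A$. This graph has no 4-cycle, and its sides have size at most $d$. By the Kővári–Sós–Turán bound, it has at most $2d^{3/2}$ edges. Taking expectations and summing over $v$ counts each triangle at least six times. Therefore
$$\sum_{\text{triangles }uvw}x_ux_vx_w\le d^{3/2}X/3.$$

We now subsample to remove triangles, as in the method of Ajtai, Komlós and Szemerédi. Put $\lambda=d^{-3/4}$, and include each $v$ in a set $S$ independently with probability $\lambda x_v$. Let $e(S)$ and $T(S)$ count the edges and triangles of $G[S]$. Then
$$\mathbb E\left[|S|-T(S)-\frac{e(S)}{2d^{1/4}}\right]\ge\lambda X\Big(1-\frac13-\frac14\Big)\ge\frac{\lambda X}3.$$
Find a set attaining this bound by conditional expectations, and delete one vertex from each triangle. The remaining graph is triangle-free, has at least $\lambda X/3$ vertices, and has average degree at most $4d^{1/4}$.

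Shearer's constructive theorem [12] finds, in polynomial time, an independent set of size $\Omega(n'\log D/D)$ in any triangle-free graph with $n'$ vertices and average degree at most $D$, for $D\ge2$. Here this size is $\Omega(X\log d/d)$. ∎

## 6. PIH is necessary: Theorem 3

Assume PIH fails. Fix $\beta>1$ and put $\varepsilon=1-1/\beta$. Let $G$ be $C_4$-free, and let $k\ge2$.

**Step 1: a partition into few cliques.** This is Wagon's argument [13]. Find a maximal independent set $A$ that admits no exchange of one vertex for two. If $|A|\ge k$, accept.

For each $a\in A$, the vertices whose only neighbor in $A$ is $a$ form a clique together with $a$. The common neighbors of two vertices of $A$ also form a clique, since $G$ is $C_4$-free. This yields a partition of $V(G)$ into at most $k^2$ cliques. Try every choice $V_1,\dots,V_k$ of $k$ distinct parts.

**Step 2: from inequalities to equalities.** For $i<j$, the sets $N(u)\cap V_j$ with $u\in V_i$ are nested, again because $G$ is $C_4$-free. Order $V_j$ so that they are all prefixes. Put $\kappa_{ij}(u)=|N(u)\cap V_j|$, and let $\kappa_{ji}(v)$ be the position of $v$ in this order. Then $u$ and $v$ are nonadjacent exactly when $\kappa_{ij}(u)<\kappa_{ji}(v)$.

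Write these numbers with $T=k^2$ digits in base $b=\lceil(n+1)^{1/T}\rceil$. For each pair $i<j$, guess the most significant position at which the solution's two numbers differ. Also guess their digits there, the first smaller than the second. The total number of guesses is at most
$$(Tb^2)^{k^2/2}\le(2T)^{k^2}(n+1).$$

Delete the vertices that disagree with a guessed digit, and discard the guess if some $V_i$ becomes empty. Let $p_{ij}(u)$ and $p_{ji}(v)$ be the digit strings before the guessed position. Encode them injectively in $U=\mathbb F_2^{\lceil\log_2(n+1)\rceil}$. Then:

1. If $p_{ij}(u)=p_{ji}(v)$, then $u$ and $v$ are nonadjacent.
2. If $\alpha(G)\ge k$, then for some guess there are $u_i\in V_i$ with $p_{ij}(u_i)=p_{ji}(u_j)$ for all $i\ne j$.

**Step 3: testing all equalities at once.** We use a vector-valued Hadamard code, as in [14, 15]. Introduce variables $X_i\in V_i$, and variables $Y(r)\in U$ for $r\in\mathbb F_2^{\binom{[k]}2}$.

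Choose $r,r'$ and $i\in[k]$ uniformly. Choose $a$ uniformly among the vectors supported on pairs containing $i$. Test both
$$Y(r)+Y(r')=Y(r+r')\qquad\text{and}\qquad Y(r+a)+Y(r)=\sum_{j\ne i}a_{ij}\,p_{ij}(X_i).$$
In the situation of item 2, every test passes when $X_i=u_i$ and $Y(r)=\sum_{i<j}r_{ij}p_{ij}(u_i)$.

Suppose instead that $\alpha(G)<(1-\varepsilon)k$. We show that every assignment is rejected with probability at least $\varepsilon/16$. We may assume that the first equation fails with probability $\rho<1/16$.

The linearity-test theorem [16] states that, for $\rho<1/6$, the map $Y$ differs from a homomorphism on at most a $2\rho$ fraction of inputs. Write this homomorphism as $r\mapsto\sum_{i<j}r_{ij}y_{ij}$, and set $y_{ji}=y_{ij}$.

Call $i$ *good* if $p_{ij}(X_i)=y_{ij}$ for all $j\ne i$. By item 1, the good indices give an independent set. So more than $\varepsilon k$ indices are bad. For a bad $i$, the sum $\sum_{j\ne i}a_{ij}(p_{ij}(X_i)-y_{ij})$ is nonzero with probability at least $1/2$. The probability that $Y$ differs from the homomorphism at $r$ or $r+a$ is at most $1/4$. Hence the second equation fails with overall probability at least $\varepsilon/4$.

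Each test reads at most five variables. Add one variable per test, holding values for the variables it reads. Join it to each of these by a constraint demanding acceptance and consistency. This 2-CSP has $f(k)$ constraints and an alphabet of size $n^{O(1)}$.

In the yes-case, its value is 1 for some guess. In the no-case, its value is at most $1-\varepsilon/80$ for every guess. Since PIH fails, these cases can be distinguished in FPT time. ∎

## 7. Hardness from FPT ≠ W[1]: Theorem 4

We use the theorem of Chen, Feng, Laekhanukit and Liu [17], which follows work of Lin [14] and of Karthik and Khot [18]. In complemented form, it says the following. For every computable choice of a prime $q=q(\kappa)$, there is an FPT reduction from $\kappa$-Clique to distinguishing $\alpha(H)\ge q^\kappa$ from $\alpha(H)\le q^{\kappa-1}$.

Put
$$\ell=q^\kappa,\qquad \Delta=18\ell^4,\qquad h=4s\Delta^s,\qquad M=3\ell h,\qquad K=\ell M.$$
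Take a random graph on $\ell$ groups of $M$ nodes, with edge probability $\Delta/K$. The probability that some two disjoint $h$-sets have no edge between them is at most
$$4^Ke^{-\Delta h^2/K}=4^Ke^{-2K}<1/2.$$
The expected number of cycles of length at most $s$ is at most $h/4$. So exhaustive search finds an outcome with at most $h$ such cycles in which any two disjoint $h$-sets are joined by an edge. Delete one node from each short cycle. The resulting graph $J$ has girth greater than $s$ and $k\ge K/2$ nodes.

Build $G$ by replacing each node with a clique on a copy of $V(H)$. Along each edge of $J$, join the copies of $x$ and $y$ as follows:

- within a group, join them if $x\ne y$;
- between groups, join them if $x=y$ or $xy\in E(H)$.

The graphs $K_{2,3},C_5,\dots,C_s$ have no clique cutset and cannot be covered by two cliques. By Lemma 6, $G$ contains none of them. If $\alpha(H)\ge\ell$, assigning one vertex of an independent set to each group shows that $\alpha(G)=k$.

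Now take any independent set of $G$, viewed as a partial assignment. Call a group *decided* if at least $h$ of its nodes receive the same vertex of $H$. Since any two disjoint $h$-sets are joined, different decided groups give distinct nonadjacent vertices. So at most $\alpha(H)$ groups are decided.

An undecided group has fewer than $3h$ assigned nodes. Otherwise its label classes could be split into two collections, each covering at least $h$ nodes, and an edge between them would be a conflict. In the no-case, therefore,
$$\alpha(G)\le\alpha(H)M+3h\ell\le2q^{\kappa-1}M\le4k/q.$$

Finally, $q\le k\le q^{C\kappa}$ for a constant $C=C(s)$. Since $\beta(k)=k^{o(1)}$, we can compute from $\kappa$ a prime $q$ such that $\beta(k)<q/4$ throughout this range. An FPT algorithm for $\mathrm{Gap}(\beta(k))$ would then solve $\kappa$-Clique in FPT time. ∎

## References

1. É. Bonnet, N. Bousquet, P. Charbit, S. Thomassé, R. Watrigant. Parameterized complexity of Independent Set in $H$-free graphs. arXiv:1810.04620.
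2. P. Dvořák, A. E. Feldmann, A. Rai, P. Rzążewski. Parameterized inapproximability of Independent Set in $H$-free graphs. arXiv:2006.10444.
3. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
4. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of Directed Odd Cycle Transversal. SODA 2020.
5. P. Manurangsi, A. Rubinstein, T. Schramm. The Strongish Planted Clique Hypothesis and its consequences. arXiv:2011.05555.
6. E. Lee, P. Manurangsi. Hardness of approximating bounded-degree Max 2-CSP and Independent Set on $k$-claw-free graphs. arXiv:2309.04099.
7. D. Minzer, K. Z. Zheng. Near optimal alphabet-soundness tradeoff PCPs. arXiv:2404.07441.
8. M. Hajiaghayi, D. Mittal. Settling the approximability of $k$-Set Packing, $k$-Dimensional Matching, and $k$-Matroid Intersection. arXiv:2612.07662.
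9. M. Hu, J. Ma, J. Wu, A. Zhang, Y. Chen. Almost tight bound for weighted $k$-Set Packing. arXiv:2612.06893.
10. A. Rao. Parallel repetition in projection games and a concentration bound. SIAM J. Comput., 2011.
11. Z. Füredi, F. Lazebnik, Á. Seress, V. A. Ustimenko, A. J. Woldar. Graphs of prescribed girth and bi-degree. J. Combin. Theory B, 1995.
12. J. B. Shearer. A note on the independence number of triangle-free graphs. Discrete Math., 1983.
13. S. Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. J. Combin. Theory B, 1980.
14. B. Lin. Constant approximating $k$-Clique is W[1]-hard. arXiv:2102.04769.
15. V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized Inapproximability Hypothesis under ETH. arXiv:2311.16587.
16. M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. J. Comput. Syst. Sci., 1993.
17. Y. Chen, Y. Feng, B. Laekhanukit, Y. Liu. Simple combinatorial construction of the $k^{o(1)}$-lower bound for approximating the parameterized $k$-Clique. arXiv:2304.07516.
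18. Karthik C. S., S. Khot. Almost polynomial factor inapproximability for parameterized $k$-Clique. arXiv:2112.03983.
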